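# A Short Proof of Constant Approximation for Capacitated $k$-Median with $(1+\epsilon)$-Capacity Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demirci and Li [ICALP'16] gave an $O(1/\epsilon^5)$-approximation for $k$-median with hard, non-uniform capacities. It opens at most $k$ facilities, exceeds the capacities by a factor of $1+\epsilon$, and runs in time $n^{O(1/\epsilon)}$. Dai and Li [2026] recently replaced its configuration LP by simpler inequalities. Both algorithms run inside a round-or-cut loop and organize the rounding around a forest of clusters.

We give a short, self-contained proof of the Demirci–Li theorem that needs neither the loop nor the forest. It solves one explicit LP and rounds it once, deterministically.

## 1 Introduction

An instance of capacitated $k$-median (CKM) consists of facilities $F$ with capacities $u_i\in\mathbb Z_{>0}$, clients $C$, a metric $d$ on $F\cup C$, and an integer $k$. A solution opens at most $k$ facilities and assigns every client to one of them, with at most $u_i$ clients assigned to facility $i$. Its cost is the total distance from clients to their facilities. Capacities are *hard*: no facility can be opened twice. We assume that a solution exists, write $\mathsf{OPT}$ for the optimum cost, and let $n=|F|+|C|$.

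Without capacities, constant ratios go back to Charikar et al. [5]. With capacities, the best ratio known is $O(\log k)$ [2], and all known constant ratios in polynomial time come from relaxing a constraint. Chuzhoy and Rabani [6] allowed a constant capacity violation, in the variant where a facility may be opened repeatedly. For hard capacities, Byrka et al. [3] needed violation $3+\epsilon$, and Aardal et al. [1] needed $2k$ facilities.

The basic LP relaxation cannot bring either violation below $2$. Li [10, 11] passed this barrier for the number of facilities by using stronger relaxations. With his configuration LP, capacity violation $1+\epsilon$ was reached by Byrka, Rybicki and Uniyal [4] for uniform capacities and by Demirci and Li [8] in general. The simplest earlier treatment we know is that of Dai and Li [7], which has ratio $O(1/\epsilon^6)$ and the better running time $\mathrm{poly}(n,1/\epsilon)$.

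### 1.1 Our Result

We reprove the theorem of [8], with the same ratio and running time.

**Theorem 1.1.** *For every $\epsilon\in(0,1]$, a deterministic algorithm running in time $n^{O(1/\epsilon)}$ finds at most $k$ facilities and a fractional assignment of the clients to them, with cost $O(1/\epsilon^5)\cdot\mathsf{OPT}$ and load at most $(1+\epsilon)u_i$ at each facility $i$. It also finds an integral assignment of no larger cost with loads at most $\lceil(1+\epsilon)u_i\rceil$.*

The ceiling is not displayed in [8], but it is implicit there: that proof also ends with fractional loads $(1+\epsilon)u_i$ and then appeals to the integrality of matchings. It is stated explicitly in [7]. Running the algorithm with $\epsilon/2$ removes the ceiling for every facility with $u_i\ge 2/\epsilon$.

The only outside facts we use are that linear programs can be solved, at a vertex, in polynomial time, and that minimum-cost flows with integer data have integral optima.

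**Our Techniques.** The proof simplifies [7, 8] in three places.

*One explicit LP.* The idea of turning the optimum of a small local instance into a valid inequality is due to Dai and Li [7], and it resembles the optimality cuts of Laporte and Louveaux [9]. Their local instances depend on the current fractional solution, so their inequalities are generated by round-or-cut. Ours consist of the actual clients and facilities in a union of $O(1/\epsilon)$ balls. There are few enough of these to list in advance.

*No forest.* We move the demand to representatives by standard filtering [5, 12], and cluster the representatives into *islands*, a variant of Li's black components [11]. As in [3, 4, 7, 8], we need groups with $\Omega(1/\epsilon)$ fractional facilities. We obtain them by applying the same filtering a second time, instead of cutting up a spanning forest.

*No joint rounding.* One sorting step gives each island a budget of facilities. An island can then either serve itself within its budget, or it is *loose*, meaning that all its demand is cheap to move. This parallels the concentrated and non-concentrated components of [8, 11]. Each group is finished by one comparison, a relative of the case distinction in the removal procedure of [8]. If the loose demand is small, the core of the group absorbs it. If it is large, it pays for moving the core as well, and we round both together. This replaces the distributions, dependent rounding and facility removal of [8], and the auxiliary LP over local solutions of [7].

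**Organization.** Section 2 gives the LP and Section 3 the clustering. Section 4 constructs two kinds of local solutions, which Section 5 combines.

## 2 The Basic LP and the Region LP

After decreasing $\epsilon$ by less than a factor of $2$, we may assume that $\epsilon=8/\ell$ for an integer $\ell\ge 8$. We may also assume $\ell\le k\le|F|$. A larger $k$ can be replaced by $|F|$, and for $k<\ell$ we can try every set of $k$ facilities.

The basic LP minimizes $\sum_{i,j}d(i,j)x_{i,j}$ over $x_{i,j},y_i\in[0,1]$ subject to
$$
\sum_{i\in F}y_i=k,\qquad \sum_{i\in F}x_{i,j}=1\ \ \forall j,\qquad x_{i,j}\le y_i\ \ \forall i,j,\qquad \sum_{j\in C}x_{i,j}\le u_iy_i\ \ \forall i.
$$
Let $d_{\mathsf{av}}(j)=\sum_i d(i,j)x_{i,j}$. For $N\subseteq F\cup C$, let $y_N=\sum_{i\in F\cap N}y_i$ and $\mathsf{LP}_N=\sum_{j\in C\cap N}d_{\mathsf{av}}(j)$.

**Definition 2.1.** A *region* is a set $N=\{p\in F\cup C: d(p,T)<r\}$ that misses at least one facility, where $r>0$ and $T$ is a nonempty set of at most $2\ell$ clients. For $t\in\{0,\dots,\ell\}$, let $\Phi(N,t)$ be the minimum of $\sum_{j\in C\cap N}d(j,\sigma(j))$ over all maps $\sigma:C\cap N\to F$ that use at most $t$ facilities of $N$ and respect their capacities. Facilities outside $N$ may be used without limit, so $\Phi(N,t)$ is finite.

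The *region LP* is the basic LP together with the linear constraints
$$
\mathsf{LP}_N\ \ge\ \Phi(N,t)\Big(1-\frac{y_N}{t+1}\Big)\qquad\text{for all regions $N$ and all } t\in\{0,\dots,\ell\}. \tag{1}
$$

**Lemma 2.2.** *The region LP has value at most $\mathsf{OPT}$, and it can be written down and solved in time $n^{O(\ell)}$.*

*Proof.* Take an optimum solution, padded to exactly $k$ open facilities. If $y_N\ge t+1$, the right side of (1) is at most $0$. Otherwise, the assignment of $C\cap N$ is one of the maps in Definition 2.1, so $\mathsf{LP}_N\ge\Phi(N,t)$. Thus (1) holds.

There are at most $n^{2\ell}$ sets $T$, and each gives at most $n$ regions. To compute $\Phi(N,t)$, solve a minimum-cost flow problem for every set of at most $t$ facilities of $N$. ∎

For intuition, consider the gap instance in [8]. It has $u$ sites at mutual distance $1$, each with two facilities of capacity $u$ and $2u-1$ clients, and $k=2u-1$. The basic LP has value $0$, while $\mathsf{OPT}=u-1$. Each site is a region with $\Phi(N,1)=u-1$, and summing (1) over the sites gives the lower bound $(u-1)/2$.

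**Notation.** Fix an optimum solution $(x,y)$ of the region LP, with value $\mathsf{LP}$. A set in a subscript of $x$ denotes summation, as in $x_{i,C}=\sum_{j\in C}x_{i,j}$.

**Moving of Demands.** As in [8], each client starts with one unit of divisible demand, and moving an amount $a$ from $p$ to $q$ costs $a\cdot d(p,q)$. By the triangle inequality, any sequence of moves that ends with all demand at facilities gives a fractional assignment of no larger cost.

## 3 Representatives, Islands, and Groups

We cluster in three phases. The first and the third use the following filtering lemma.

**Lemma 3.1.** *Given points $P\subseteq F\cup C$ with radii $r(p)\ge0$, we can find $Q\subseteq P$ such that:*

- **(3.1a)** *distinct $q,q'\in Q$ have $d(q,q')>4\max\{r(q),r(q')\}$, so a point within distance $2r(q)$ of $q$ has $q$ as its unique nearest point in $Q$;*
- **(3.1b)** *if $p\in P$ and $q$ is a nearest point of $Q$ to $p$, then $d(p,q)\le4r(p)$ and $r(q)\le2r(p)$.*

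*Proof.* Scan $P$ by nondecreasing radius, and add $p$ to $Q$ unless $Q$ already has a point within distance $4r(p)$ of $p$. This gives (3.1a). It also gives, for every $p\in P$, some $q'\in Q$ with $d(p,q')\le4r(p)$ and $r(q')\le r(p)$. A nearest point $q$ is no farther from $p$ than $q'$ is. If $q\ne q'$, then $4r(q)<d(q,q')\le8r(p)$. ∎

### 3.1 Representatives and the First Move

Apply Lemma 3.1 to $C$ with radii $d_{\mathsf{av}}$, and call the resulting set $R$ the *representatives*. Assign each facility to a nearest representative, and let $U_v$ be the set assigned to $v$. Define
$$
w_v=y_{U_v},\qquad \alpha_v=x_{U_v,C},\qquad M_v=\sum_{i\in U_v,\,j\in C}x_{i,j}\big(d(j,i)+d(i,v)\big).
$$
For $V\subseteq R$, let $U(V)=\bigcup_{v\in V}U_v$, and let $w(V)$, $\alpha(V)$, $M(V)$ be the sums over $V$. We call $w(V)$ the *weight* of $V$. Note that $w(R)=k\ge\ell$.

**Lemma 3.2.** *Every $v\in R$ has $w_v\ge1/2$ and $\alpha_v\ge1/2$. Moreover, $M(R)\le6\,\mathsf{LP}$.*

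*Proof.* By (3.1a), $U_v$ contains every facility within distance $2d_{\mathsf{av}}(v)$ of $v$. Markov's inequality gives $x_{U_v,v}\ge1/2$, and both $w_v$ and $\alpha_v$ are at least $x_{U_v,v}$.

By (3.1b), every client $j$ has a representative within distance $4d_{\mathsf{av}}(j)$. So $d(i,v)\le d(i,j)+4d_{\mathsf{av}}(j)$ for all $i\in U_v$. Hence $M(R)\le\sum_{i,j}x_{i,j}\big(2d(i,j)+4d_{\mathsf{av}}(j)\big)=6\,\mathsf{LP}$. ∎

We now move $x_{U_v,j}$ units from $j$ to $v$, for all $j\in C$ and $v\in R$. This costs at most $M(R)$ and leaves demand $\alpha_v$ at each $v\in R$.

### 3.2 Islands

Let $H_\lambda$ be the graph on $R$ that joins pairs at distance at most $\lambda$. For $v\in R$, let $\lambda_v$ be the least $\lambda\ge0$ such that the component of $v$ in $H_\lambda$ has weight at least $\ell$. The *island* of $v$ consists of the representatives reachable from $v$ by steps within $R$ of length strictly less than $\lambda_v$.

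If $\lambda_v=0$, the island is $\{v\}$, and we call it *heavy*. If $\lambda_v>0$, we call the island *light*. A light island is the component of $v$ in $H_\lambda$ for all $\lambda$ slightly below $\lambda_v$, so all its members have the same value $\lambda_v$ and the same island. Thus the islands partition $R$. For an island $J$, write $\lambda_J$ for the common value, and put $\rho_J=4\ell\lambda_J$.

**Lemma 3.3.** *The islands have the following properties:*

- **(3.3a)** *every island has fewer than $2\ell$ members, and every light island has weight less than $\ell$;*
- **(3.3b)** *for light $J$, the sets $N_J=\{p\in F\cup C:d(p,J)<\lambda_J/2\}$ are pairwise disjoint regions, and $F\cap N_J\subseteq U(J)$;*
- **(3.3c)** *every island $J$ lies in a union of islands $K_J$ that has weight at least $\ell$ and diameter at most $\rho_J$.*

*Proof.* A light island has weight less than $\ell$ by the minimality of $\lambda_J$, and each member weighs at least $1/2$. This gives (3.3a).

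By definition, $d(J,R\setminus J)\ge\lambda_J$. So every nearest representative of a point of $N_J$ belongs to $J$. Hence the sets $N_J$ are disjoint and $F\cap N_J\subseteq U(J)$. Since $y_{N_J}\le w(J)<k$, the set $N_J$ misses a facility, and (3.3b) follows.

For (3.3c), let $W$ be the component of $H_{\lambda_J}$ containing $J$. It has weight at least $\ell$. Every $v\in W$ has $\lambda_v\le\lambda_J$, so the island of $v$ is connected in $H_{\lambda_J}$ and lies in $W$. Start from $J$, and repeatedly add an island adjacent in $H_{\lambda_J}$ to the current set, until the weight is at least $\ell$. The final set $K_J$ is connected in $H_{\lambda_J}$. It has fewer than $4\ell$ members, because each addition brings fewer than $2\ell$ members to a set with fewer than $2\ell$. So its diameter is at most $4\ell\lambda_J$. ∎

### 3.3 Groups

**Lemma 3.4.** *The islands can be partitioned into groups so that each group $G$ has a hub $h\in R$ and a core $K\subseteq R$ with the following properties:*

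- **(3.4a)** *$K$ is a union of islands of $G$, and $w(K)\ge\ell$;*
- **(3.4b)** *$d(v,h)\le5\rho_J$ for every $J\in G$ and $v\in J$;*
- **(3.4c)** *$d(v,h)\le2\rho_J$ for every $J\in G$ and $v\in K$.*

*Proof.* Choose a point $a_J$ in each island $J$, and apply Lemma 3.1 to these points with radii $\rho_J$. The selected points are the hubs. Put each island $J$ in the group of a hub nearest to $a_J$. For the hub $h=a_I$, let the core be $K=K_I$.

All of $K$ is within distance $\rho_I$ of $h$. By (3.1a), every island in $K$ joins the group of $h$, which gives (3.4a). For $J$ in this group, (3.1b) gives $d(a_J,h)\le4\rho_J$ and $\rho_I\le2\rho_J$. The first bound gives (3.4b), since $J$ has diameter at most $\rho_J$ by (3.3c). The second gives (3.4c). ∎

## 4 Two Kinds of Local Solutions

A *local solution* for $V\subseteq R$ moves all the demand of $V$ to facilities in $U(V)$. Its *size* is the number of facilities that receive demand. It has *violation* $\gamma$ if each facility $i$ receives at most $\gamma u_i$. Local solutions for disjoint sets use disjoint facilities.

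### 4.1 Local Solutions for Single Islands

The first lemma says that an island can serve itself with $t$ facilities, unless all its demand is cheap to move over distance $\lambda_J$.

**Lemma 4.1.** *Let $J$ be a light island, $t\in\{0,\dots,\ell\}$, and $D=M(J)+\Phi(N_J,t)$. If $\alpha(J)\lambda_J>2(\ell+1)D$, then we can find a local solution for $J$ of size at most $t$, violation $1+1/\ell$, and cost at most $8\ell D$.*

*Proof.* Let $\sigma$ attain $\Phi(N_J,t)$. Put $\phi_j=d(j,\sigma(j))$ for clients $j\in N_J$, and $\phi_j=0$ for all other clients.

Consider the $x_{U_v,j}$ units that came to $v\in J$ from client $j$. If $j\in N_J$ and $\sigma(j)\in N_J$, send them to $\sigma(j)$. Otherwise call them *stranded*. This uses at most $t$ facilities, all in $U(J)$ by (3.3b). It respects their capacities because $x_{U(J),j}\le1$. Let $c$ be the cost of the sent demand, and let $e$ be the stranded amount.

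A sent unit travels at most $d(v,j)+\phi_j$. For a stranded unit, $j$ or $\sigma(j)$ lies outside $N_J$, so $\lambda_J/2\le d(v,j)+\phi_j$. Summing over all units gives
$$
c+\frac{e\lambda_J}{2}\ \le\sum_{v\in J,\,j\in C}x_{U_v,j}\big(d(v,j)+\phi_j\big)\ \le\ M(J)+\Phi(N_J,t)=D.
$$
The hypothesis now gives $e<\alpha(J)/(\ell+1)$.

Redistribute the stranded demand over $J$, in proportion to the amounts sent from its members. This costs at most $e\rho_J$. Then scale all shipments to facilities by $\alpha(J)/(\alpha(J)-e)\le1+1/\ell$. All demand is now served, at total cost at most $4\ell\lambda_Je+2c\le8\ell D$. ∎

### 4.2 Local Solutions for Sets of Large Weight

The second lemma turns extra capacity into fewer facilities. Its vertex argument is standard; see [1, 8, 11].

**Lemma 4.2.** *Let $V\subseteq R$ have $w(V)\ge\ell$, and let $h\in R$. We can find a local solution for $V$ of size at most $(1-2/\ell)\,w(V)$, violation $1+\epsilon$, and cost at most $M(V)+2\sum_{v\in V}\alpha_vd(v,h)$.*

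*Proof.* Let $\bar u_i=(1+\epsilon)u_i$, and consider the following LP over $z\in[0,1]^{U(V)}$:
$$
\min\ \sum_i\bar u_iz_i\,d(h,i)\qquad\text{s.t.}\qquad\sum_i\bar u_iz_i=\alpha(V),\qquad\sum_iz_i\le\frac{w(V)}{1+\epsilon}.
$$
The point $z_i=x_{i,C}/\bar u_i\le y_i/(1+\epsilon)$ is feasible. By the triangle inequality, its value is at most $M(V)+\sum_{v\in V}\alpha_vd(v,h)$.

Take an optimum vertex $z$. Move all demand of $V$ to $h$, and send $\bar u_iz_i$ units from $h$ to each $i$. This has the claimed cost and violation. Apart from the box constraints there are only two constraints, so at most two coordinates of $z$ are fractional. Since $1/(1+\epsilon)\le1-\epsilon/2=1-4/\ell$ and $w(V)\ge\ell$, the size is at most
$$
(1-4/\ell)\,w(V)+2\ \le\ (1-2/\ell)\,w(V). \qquad ∎
$$

## 5 The Rounding Algorithm

We first choose an integer $t_J\in\{0,\dots,\ell\}$ for each island $J$, with $t_J=0$ for heavy islands. Put $\Phi_J=\Phi(N_J,t_J)$ for light $J$, and $\Phi_J=0$ for heavy $J$. The *budget* of $J$ is
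$$
b_J=\max\{t_J,\ w(J)-1/\ell\}.
$$
The first term covers the facilities that $J$ uses under Lemma 4.1, and the second covers its share under Lemma 4.2. We then serve each group within the total budget of its islands.

### 5.1 Choosing the Budgets

**Lemma 5.1.** *We can choose the integers $t_J$ so that:*

- **(5.1a)** $\sum_Jb_J<k+1$;
- **(5.1b)** $\sum_J\Phi_J\le2\ell^2\,\mathsf{LP}$.

*Proof.* For light $J$, let $s_J=\lfloor w(J)\rfloor\le\ell-1$ and $\delta_J=s_J+1-w(J)\in(0,1]$. Since $y_{N_J}\le w(J)$, constraint (1) with $t=s_J$ and with $t=s_J+1$ gives
$$
\delta_J\,\Phi(N_J,s_J)\le\ell\,\mathsf{LP}_{N_J},\qquad\Phi(N_J,s_J+1)\le(\ell+1)\,\mathsf{LP}_{N_J}. \tag{2}
$$
So rounding $w(J)$ down can be expensive only if $\delta_J$ is small, and in that case rounding up wastes little.

Let $\mathcal A$ be the set of light islands with $\delta_J<1/\ell$, and let $m=\lfloor\ell\sum_{J\in\mathcal A}\delta_J\rfloor\le|\mathcal A|$. Let $\mathcal B$ consist of the $m$ islands of $\mathcal A$ with the smallest values of $\Phi(N_J,s_J)$. Set $t_J=s_J+1$ for $J\in\mathcal A\setminus\mathcal B$, and $t_J=s_J$ for all other light islands.

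Islands outside $\mathcal A$ have $b_J\le w(J)$, and those in $\mathcal A\setminus\mathcal B$ have $b_J=w(J)+\delta_J$. Those in $\mathcal B$ have $b_J=w(J)-1/\ell$, because $t_J=w(J)+\delta_J-1\le w(J)-1/\ell$. Therefore
$$
\sum_Jb_J\ \le\ k+\sum_{J\in\mathcal A}\delta_J-\frac m\ell\ <\ k+\frac1\ell,
$$
which proves (5.1a).

By (2), a light island outside $\mathcal A$ has $\Phi_J\le\ell^2\mathsf{LP}_{N_J}$, and an island in $\mathcal A\setminus\mathcal B$ has $\Phi_J\le(\ell+1)\mathsf{LP}_{N_J}$. The numbers $\ell\delta_J$ for $J\in\mathcal A$ lie in $[0,1]$ and sum to at least $m$. By the choice of $\mathcal B$ and by (2),
$$
\sum_{J\in\mathcal B}\Phi_J\ \le\ \sum_{J\in\mathcal A}\ell\delta_J\,\Phi(N_J,s_J)\ \le\ \ell^2\sum_{J\in\mathcal A}\mathsf{LP}_{N_J}.
$$
The regions $N_J$ are disjoint, so $\sum_J\Phi_J\le(\ell^2+\ell+1)\mathsf{LP}$. This proves (5.1b). ∎

### 5.2 Serving a Group

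Let $D_J=M(J)+\Phi_J$, and let $D_G=\sum_{J\in G}D_J$ for a group $G$. Call an island $J$ *loose* if $\alpha(J)\lambda_J\le2(\ell+1)D_J$, and *settled* otherwise. Heavy islands have $\lambda_J=0$ and are therefore loose. So Lemma 4.1 gives every settled island its *own solution*, of size at most $t_J$, violation $1+1/\ell$, and cost at most $8\ell D_J$.

**Lemma 5.2.** *For every group $G$, we can find a local solution for the union of its islands of size at most $\sum_{J\in G}b_J$, violation $1+\epsilon$, and cost $O(\ell^3)D_G$.*

*Proof.* Let $h$ and $K$ be the hub and the core of $G$. Let $X$ be the union of the loose islands of $G$, and let $Y=K\setminus X$ be the union of the settled islands in the core. By the definition of loose islands,
$$
Z:=\sum_{J\in G\text{ loose}}\alpha(J)\rho_J\ \le\ 8\ell(\ell+1)D_G.
$$

*Case 1: $\alpha(X)\le\alpha(Y)/\ell$.* Here $\alpha(Y)>0$, since $X\cup Y\supseteq K$ has positive demand. Move the demand of $X$ to the members $v$ of $Y$, in proportion to $\alpha_v$. By (3.4b) and (3.4c), a unit from a loose island $J$ travels at most $7\rho_J$, so this costs at most $7Z$.

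Every demand in $Y$ has grown by the same factor, which is at most $1+1/\ell$. Serve each settled island of $G$ by its own solution, scaled by this factor if the island lies in $Y$. The size is at most $\sum_{J\in G}t_J\le\sum_{J\in G}b_J$. The violation is $(1+1/\ell)^2\le1+\epsilon$, and the cost is at most $7Z+16\ell D_G$.

*Case 2: $\alpha(X)>\alpha(Y)/\ell$.* The set $V=X\cup Y$ contains $K$, so $w(V)\ge\ell$. Serve $V$ by Lemma 4.2 with the point $h$. The other islands of $G$ are settled, and we serve them by their own solutions, each of size at most $t_J\le b_J$. The violation is $1+\epsilon$. Every island has weight at least $1/2$, so the number of facilities used for $V$ is at most
$$
(1-2/\ell)\,w(V)\ \le\sum_{J\subseteq V}\big(w(J)-1/\ell\big)\ \le\sum_{J\subseteq V}b_J.
$$

It remains to bound the cost. By (3.4b), $\sum_{v\in X}\alpha_vd(v,h)\le5Z$. By (3.4c) and the case assumption,
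$$
\sum_{v\in Y}\alpha_vd(v,h)\ \le\ \ell\,\alpha(X)\cdot2\min_{J\in G}\rho_J\ \le\ 2\ell Z.
$$
Since $M(V)\le D_G$, the total cost is at most $D_G+2(5+2\ell)Z+8\ell D_G=O(\ell^3)D_G$. ∎

### 5.3 Completing the Proof

*Proof of Theorem 1.1.* Solve the region LP, build the clustering of Section 3, choose the integers $t_J$ by Lemma 5.1, and serve every group by Lemma 5.2. Open the facilities that receive demand. Their number is an integer less than $k+1$ by (5.1a), so it is at most $k$. Different groups use different facilities, so each facility $i$ receives at most $(1+\epsilon)u_i$ units.

By Lemma 3.2 and (5.1b), $\sum_JD_J\le(6+2\ell^2)\mathsf{LP}$. Including the first move to the representatives, the total cost is at most
$$
6\,\mathsf{LP}+O(\ell^3)\sum_JD_J\ =\ O(\ell^5)\,\mathsf{LP}\ \le\ O(1/\epsilon^5)\,\mathsf{OPT}.
$$
This gives the fractional assignment. A minimum-cost flow to the open facilities, with integer capacities $\lceil(1+\epsilon)u_i\rceil$, gives an integral assignment of no larger cost.

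Writing down and solving the region LP takes time $n^{O(\ell)}=n^{O(1/\epsilon)}$, and it supplies the values $\Phi(N,t)$ together with maps attaining them. All later steps take polynomial time. ∎
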